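# Hairpin Completion Distance Lower Bound for Binary Strings and Small Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hairpin completion extends a string at one end by the reverse complement of a segment at its other end. The hairpin completion distance from $y$ to $x$ is the least number of such operations that turn $y$ into $x$. Boneh, Fried, Golan and Kraus proved that, over four letters, computing it takes $n^{2-o(1)}$ time under the Strong Exponential Time Hypothesis (SETH), where $n=|x|$.

We prove that for every $\gamma\in(0,1]$ the problem takes $n^{1+\gamma-o(1)}$ time even when the distance $d$ is at most $n^\gamma$. In particular, no algorithm runs in $O(n+\mathrm{poly}(d))$ time. The bound holds over two letters and for every stem length. It assumes only that satisfiability of nondeterministic branching programs with $\nu$ variables and size $2^{o(\nu)}$ takes $2^{\nu-o(\nu)}$ time. Earlier reductions reach only size $2^{o(\sqrt\nu)}$, even for the quadratic bound.

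## 1 Introduction

Hairpin completion was introduced by Cheptea, Martín-Vide and Mitrana [CMM06] as a model of a DNA strand that folds back on itself and is then extended. One end of the strand binds to an inner segment along a *stem* of length $k$, and the overhang is copied in reverse complement. In the distance problem we are given $x$ and $y$, and we seek the minimum number $d$ of completions that transform $y$ into $x$.

With $n=|x|$, the problem was solved in $O(n^3)$ time by Manea, Martín-Vide and Mitrana [MMM09], in $O(n^2\log n)$ time by Manea [Man10], and in $O(n^2)$ time by Boneh, Fried, Miclăuş and Popa [BFMP23]. Boneh, Fried, Golan and Kraus [BFGK24] then gave a linear-size reduction from Longest Common Subsequence (LCS), which rules out $O(n^{2-\varepsilon})$ time under SETH. Their strings use four letters for $k=1$, and two letters for the relaxed operation with $k=0$.

The instances of [BFGK24] have distance $\Theta(n)$. They are therefore consistent with an $O(n+d^2)$-time algorithm, like the one known for edit distance [LV88]. This suggests the following question.

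**Problem 1.** Can the hairpin completion distance be computed in $O(n+\mathrm{poly}(d))$ time?

The choice of hypothesis also needs attention. Two refutations of the Exponential Time Hypothesis were announced in October 2026 (see [Sen26, §11.3] and [KPSXZ26]). We neither verify nor use them, but if they are correct then SETH is false. A safer bound follows by composing [BFGK24] with the reduction of Abboud, Hansen, Vassilevska Williams and Williams [AHVW16]. The latter maps a branching program with $\nu$ variables, length $\ell$ and width $w$ to an LCS instance of length $2^{\nu/2}\ell^{O(\log w)}$. This covers formulas of size $2^{o(\nu)}$ and general branching programs of size $2^{o(\sqrt\nu)}$. It is the strongest earlier bound that we know of.

Our main result improves the dependence on $d$, the alphabet and the hypothesis simultaneously.

**Theorem 2.** Fix an integer $k\ge0$ and reals $\gamma\in(0,1]$ and $\varepsilon>0$. Suppose that the $k$-hairpin completion distance from $y$ to $x$ can be computed in $O(|x|^{1+\gamma-\varepsilon})$ time for all binary $x,y$ whose distance is at most $|x|^\gamma$. Then, for some $\delta>0$, satisfiability of nondeterministic branching programs with $\nu$ variables and size $s$ can be decided in $2^{(1-\delta)\nu}s^{O(1)}$ time.

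We call the assumption that no such $\delta$ exists the *branching program hypothesis*. It is implied by SETH and by the analogous hypothesis for formulas, and we know of no result that contradicts it. The case $\gamma=k=1$ thus contains the main theorem of [BFGK24], now over the smallest possible alphabet. Smaller values of $\gamma$ answer Problem 1 in the negative.

**Corollary 3.** Under the branching program hypothesis, there are no constants $\varepsilon>0$ and $c\ge1$ for which the distance of binary strings can be computed in $O(nd^{1-\varepsilon}+d^c)$ time.

The reduction also has the following consequences.

**Corollary 4.** Fix $k\ge0$ and consider the distance problem on binary strings.

1. An $O(n^{2-\varepsilon})$-time algorithm gives $\delta>0$ such that, for every $\eta>0$, satisfiability of bounded fan-in circuits with $\nu$ inputs and $\nu^{2-\eta}$ gates is decidable in $O(2^{(1-\delta)\nu})$ time.
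2. If the problem is solvable in $O(n^2/\log^c n)$ time for every $c$, then satisfiability of polynomial-size nondeterministic branching programs is decidable in $O(2^\nu/\nu^c)$ time for every $c$.
3. LCS over any fixed alphabet reduces to the problem in linear time, with $|y|=O(1)$.

For $\gamma=1$, Theorem 2 matches the algorithm of [BFMP23] up to subpolynomial factors. For $\gamma<1$ we do not have a matching algorithm, and whether $O(nd)$ time is achievable remains open.

We prove Theorem 2 by showing that hairpin operations can compute an LCS while maintaining a large register whose digits only decrease. The register holds part of an assignment and the current node of the program. As in [BFGK24], we build $x$ from two gadget sequences that are deleted from the outside in, and we encode letters by runs of zeros. Storing an assignment as an offset into a compressible string is an idea from the lower bounds of Abboud, Backurs, Bringmann and Künnemann for compressed inputs [ABBK17]. The final alignment gadget in Appendix B is adapted from [ABV15, BK15]. The new ingredients are the register and its use to simulate a program with polynomial overhead. Section 3 gives the reduction and Section 3.1 explains why it works.

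## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$ and use $\bigodot$ for concatenation. For a statement $\phi$, the value $\mathbf 1[\phi]$ is $1$ if $\phi$ holds and $0$ otherwise. Logarithms are binary. The length of the longest common prefix of $X$ and $Y$ is $\mathrm{lcp}(X,Y)$.

**Hairpin operations.** For a binary string $S$, let $\overleftarrow S$ be its reverse with $0$ and $1$ exchanged. Let $|\alpha|=k$ and $|w|\ge1$. A right $k$-hairpin completion turns $w\alpha v\overleftarrow\alpha$ into $w\alpha v\overleftarrow\alpha\overleftarrow w$. A left one turns $\alpha v\overleftarrow\alpha\overleftarrow w$ into the same string. The two definitions in [BFGK24] are the cases $k=1$ and $k=0$.

The inverse operations are *deletions*. A deletion removes the first or the last $t\ge1$ symbols of $S$, and it is allowed when
$$t+k\le \mathrm{lcp}(S,\overleftarrow S)\quad\text{and}\quad 2(t+k)\le|S|.$$
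In our instances the first inequality always implies $2(t+k)\le|S|-2$, so it does not matter whether the loop $v$ may be empty. The distance $\mathsf{HCD}_k(y,x)$ equals the least number of deletions from $x$ to $y$.

We analyze deletions through a game over a larger alphabet.

**Definition 5 (Copy Game).** The alphabet is partitioned into *light* and *heavy* letters. An instance consists of strings $A,B$ and nonempty suffixes $Z_A$ of $A$ and $Z_B$ of $B$. The last letter of $A$ must not occur in $B$, and vice versa.

A *state* is a pair $(X,Y)$ of suffixes of $A$ and $B$, called its *sides*. A *move* removes a *piece* $u\sigma$ from the front of one side, where $u$ is a possibly empty common prefix of $X$ and $Y$, and $\sigma$ is light. A *path* is a sequence of moves from $(A,B)$ to $(Z_A,Z_B)$. We write $\mathsf{dist}$ for the minimum length of a path.

**Ordered common subsequences.** Let $H,r\ge1$. In an *$(H,r)$-alphabet* $\Delta$, each letter is either *free* or has a *color* in $[H]$ and a *value* in $[r]$. A string is *ordered* if, for each color, the values of its letters of that color are non-increasing. We denote by $\mathsf{OLCS}(S,T)$ the maximum length of an ordered common subsequence of $S$ and $T$. This generalizes both LCS and the longest common weakly increasing subsequence problem (see [Pol18]).

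**Branching programs.** A nondeterministic branching program is a directed graph with layers $0,\dots,\ell$, whose first and last layers are single nodes. Each edge goes from one layer to the next and may be labeled with a literal. An assignment is accepted if some path from the first layer to the last has only true labels. The size is the number of nodes plus the number of edges.

The next result of Williams [Wil25] is used only for Corollary 4.

**Fact 6.** A bounded fan-in circuit of size $m$ can be evaluated on a given input in $\sqrt m\,\mathrm{polylog}(m)$ space.

## 3 The Reduction

The reduction passes from branching programs to $\mathsf{OLCS}$, then to the copy game, and finally to binary strings. We start with the middle step, which is the main one.

Let $S,T$ be strings of lengths $a,b$ over an $(H,r)$-alphabet $\Delta$. Assume for now that adjacent letters are distinct in both strings. The heavy letters of the game are $\#_1,\dots,\#_H$. The light letters are $\#_0,\lambda,\beta,\mathsf L,\mathsf R$, a letter $\star$, and the letters of $\Delta$.

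**Register gadgets.** Let
$$W_0=\#_0,\qquad W_h=W_{h-1}^{\,2r+1}\,\lambda\,\#_h\qquad(h\in[H]).$$
For $q\in[r]^H$, define $U_h=U_h(q)$ and $V_h=V_h(q)$ as follows. The string $U_0$ is empty, $V_0=\#_0$, and
$$U_h=W_{h-1}^{\,r+1-q_h}\,U_{h-1},\qquad V_h=V_{h-1}\,W_{h-1}^{\,r+q_h-1}\,\lambda\,\#_h .$$
By induction, $W_h=U_hV_h$. The string $V_h$ is a prefix of $V_H$ and contains exactly $r+q_h$ copies of $\#_{h-1}$.

**Test gadgets.** For $h\in[H]$ and $\theta\in[r]$, let
$$\mathsf{Test}(h,\theta)=W_{h-1}^{\,r+\theta}\,\lambda\,\beta^{H-h+1}.$$
For $\Theta\subseteq[r]$, let $F(h,\Theta)=\bigodot_{\theta=1}^rF_\theta$, where $F_\theta=\mathsf{Test}(h,\theta)$ if $\theta\in\Theta$ and $F_\theta=\beta^{H+1}$ otherwise. Put $C=r(H+1)$.

**Mega gadgets.** To each $\sigma\in\Delta\cup\{\star\}$ we assign a pair $(h_\sigma,\Theta_\sigma)$. It is $(h,\{\theta\})$ for a letter of color $h$ and value $\theta$, it is $(1,[r])$ for a free letter, and it is $(1,\emptyset)$ for $\star$. We say that $\sigma$ is *active under $q$* if $q_{h_\sigma}\in\Theta_\sigma$. Let
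$$J(\sigma)=F(h_\sigma,[r]\setminus\Theta_\sigma),\qquad J'(\sigma)=F(h_\sigma,\Theta_\sigma),$$
$$E_{\mathsf L}(\sigma)=W_H\,\sigma\,J(\sigma)\,\mathsf L\,J'(\sigma),\qquad E_{\mathsf R}(\sigma)=W_H\,\sigma\,J(\sigma)\,\mathsf R\,J'(\sigma).$$

Let $\hat S=\star\,S[1]\star\cdots\star S[a]\,\star$, and define $\hat T$ from $T$ in the same way. Set
$$A^+=\Big(\bigodot_{i=1}^{2a+1}E_{\mathsf L}(\hat S[i])\Big)W_H\,\mathsf L,\qquad B^+=\Big(\bigodot_{j=1}^{2b+1}E_{\mathsf R}(\hat T[j])\Big)W_H\,\mathsf R .$$
The suffixes $W_H\mathsf L$ and $W_H\mathsf R$ are the *terminals*. The *tag* of a mega gadget or terminal is the letter following its $W_H$.

We obtain $A$ and $B$ by removing the prefix $U_H(r,\dots,r)$ from $A^+$ and $B^+$. The targets are $Z_A=V_H(1,\dots,1)\,\mathsf L$ and $Z_B=V_H(1,\dots,1)\,\mathsf R$. Sections 4–6 prove the following lemma.

**Lemma 7 (Reduction Correctness).** Let $N=a+b+1$ and $M=N(2H+2+3C)$. Then
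$$M-\mathsf{OLCS}(S,T)-4HrC\ \le\ \mathsf{dist}\ \le\ M-\mathsf{OLCS}(S,T)+2Hr .$$

The other two steps are proved in Appendices A and B.

**Lemma 8 (Binary Encoding).** Given a copy game over $g$ letters and integers $k\ge0$ and $K\ge2g+k$, one can construct in $O(|x|)$ time binary strings $x,y$ with $\mathsf{HCD}_k(y,x)=\mathsf{dist}$. Their lengths are $|x|=\Theta(K(|A|+|B|))$ and $|y|=\Theta(K(|Z_A|+|Z_B|))$.

**Lemma 9 (Program Simulation).** Let $\Pi$ be a branching program of size $s$ with $2\nu_1+\nu_2$ variables. Let $r\ge s$ be a power of two and let $H=\lceil\nu_2/\log r\rceil+2$. In $2^{\nu_1}(Hr)^{O(1)}$ time one can construct an $(H,r)$-alphabet of size $(Hr)^{O(1)}$, strings $S,T$ and an integer $\tau$, such that $\Pi$ is satisfiable if and only if $\mathsf{OLCS}(S,T)\ge\tau$.

We first remove the additive error and the assumption on adjacent letters.

**Lemma 10.** Given any $S,T$ over an $(H,r)$-alphabet $\Delta$, let $n_0=|S|+|T|+1$. One can construct in $O(|x|)$ time binary strings $x,y$ such that $\mathsf{OLCS}(S,T)$ is obtained from $\mathsf{HCD}_k(y,x)$ by $O(1)$ arithmetic operations, and
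$$\mathsf{HCD}_k(y,x)\le n_0\,O(Hr)^{O(1)},\qquad |x|\le n_0\,(2r+1)^H\,(|\Delta|+k)\,O(Hr)^{O(1)}.$$
The length of $x$ can also be raised to any larger value, up to a constant factor.

*Proof.* Let $\Lambda=4HrC+2Hr+1$. Replace each letter $\sigma$ by $\sigma^{(1)}\cdots\sigma^{(\Lambda)}$, where the copies are distinct letters that inherit the color and value of $\sigma$, or its being free. Adjacent letters are now distinct.

This multiplies $\mathsf{OLCS}$ by exactly $\Lambda$. Indeed, an old ordered common subsequence expands to a new one. Conversely, in a new one, the letters with any fixed superscript form an ordered common subsequence of $S$ and $T$.

The interval in Lemma 7 has width $\Lambda-1$, so $\mathsf{dist}$ determines $\mathsf{OLCS}(S,T)$. Since $|W_H|\le2(2r+1)^H$, each mega gadget has length $O(r(2r+1)^H)$. Now apply Lemma 8. Increasing $K$ lengthens $x$ without changing the distance. ∎

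*Proof of Theorem 2.* We may assume $\varepsilon\le\gamma$ and $s\ge\nu\ge2$. Let $r$ be the least power of two that is at least $s$, and set
$$\nu_1=\lfloor\gamma\nu/(1+\gamma)\rfloor,\qquad\nu_2=\nu-2\nu_1 .$$
Apply Lemma 9 and then Lemma 10. We have $H\le\nu/\log\nu+3$, so $(2r+1)^H\le3^Hr^H\le2^{\nu_2+o(\nu)}r^3$. Also $\nu_1+\nu_2\le\nu/(1+\gamma)+1$. Hence the distance is at most a known number $d_0=2^{\gamma\nu/(1+\gamma)}s^{O(1)}$, and
$$|x|\le2^{\nu/(1+\gamma)+o(\nu)}s^{O(1)} .$$
If necessary, lengthen $x$ so that $|x|\ge d_0^{1/\gamma}$. This preserves the displayed bound and establishes the promise. One call to the assumed algorithm then decides satisfiability in total time $2^{(1-\varepsilon/(1+\gamma))\nu+o(\nu)}s^{O(1)}$. ∎

*Proof of Corollaries 3 and 4.* Corollary 3 is Theorem 2 with $\gamma=1/c$.

For Corollary 4(1), fix the circuit in the evaluator of Fact 6. The evaluator uses $o(\nu)$ space. Its configuration graph, with one layer per time step, is thus a branching program that can be constructed in $2^{o(\nu)}$ time. Apply Theorem 2 with $\gamma=1$.

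For part (2), the construction above with $\gamma=1$ has $H\le3$. It therefore gives $\Omega(2^{\nu/2})\le|x|\le2^{\nu/2}s^{O(1)}$, and the claim follows.

For part (3), apply Lemma 10 with $H=r=1$ and all letters free. ∎

### 3.1 Intuition for the Reduction Correctness

Suppose that both sides begin with $V_H(q)$. We regard $q$ as the content of a register with $H$ digits. While one side waits, the other can cross a mega gadget and stop at the next copy of $V_H(q)$. Since $W_H$ is periodic at every scale, this takes only $O(Hr)$ moves, although the gadget is longer than $r^H$. This is why the distance can be much smaller than the length.

A digit can be lowered by deleting one period from each side. It can never be raised, because a heavy letter is deleted only when the other side has the same letter at the same offset. The gadget $\mathsf{Test}(h,\theta)$ reads the register: it is cheaper by one move exactly when $q_h=\theta$.

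The tests in $J(\sigma)$ and $J'(\sigma)$ are complementary, so their total cost does not depend on $q$. When the two tags agree, one move skips $J(\sigma)$, and the saving is larger by one if $\sigma$ is active. A shortest path thus looks for a long common subsequence of active letters.

Up to lower-order factors, we get $n=Nr^H$ and $d=N$. The path chooses among $N^2r^H=nd$ combinations of two positions and a register value.

## 4 Structure of Paths

Fix any path in the game of Section 3. Each side of each state contains $V_H(1,\dots,1)$, and hence every $\#_h$. Let $\rho_h(X)$ be the number of copies of $\#_{h-1}$ before the first $\#_h$ in $X$. The *potential* of a state $(X,Y)$ is the vector $\mu$ given by
$$\mu_h=\min\{\rho_h(X),\rho_h(Y)\}-r\qquad(h\in[H]).$$
If both sides begin with $V_H(q)$, then $\mu=q$.

**Lemma 11 (Digits Never Increase).** No move increases any $\mu_h$. Consequently, $\mu\in[r]^H$ throughout the path.

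*Proof.* Suppose that $u\sigma$ is removed from $X$. If this piece contains no $\#_h$, then $\rho_h(X)$ does not increase. Otherwise $\#_h$ occurs in $u$, since it is heavy. Then $\rho_h(X)=\rho_h(Y)$ before the move, and $Y$ is unchanged. Finally, the path starts with potential $(r,\dots,r)$ and ends with potential $(1,\dots,1)$. ∎

**Lemma 12 (Shape of a Piece).** Let $u\sigma$ be removed in a state with potential $\mu$, and let $h\in[H]$. There is a suffix $W'$ of $W_h$ containing exactly $r+\mu_h\le2r$ copies of $\#_{h-1}$ such that the following holds. If $u$ contains no $\#_h$, then $u$ is a prefix of $W'$. Otherwise $W'$ is a prefix of $u$.

*Proof.* Take the side that attains the minimum in $\mu_h$. Every $\#_h$ in $A^+$ or $B^+$ ends an occurrence of $W_h$, which contains $2r+1$ copies of $\#_{h-1}$. This side has at most $2r$ copies before its first $\#_h$, so it starts inside that occurrence. Let $W'$ be its prefix up to and including this $\#_h$. The claim follows because $u$ is a prefix of both sides. ∎

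A piece, or the move removing it, is *long* if the piece contains $\#_H$, and *short* otherwise. The letters that do not occur in $W_H$, namely $\beta,\mathsf L,\mathsf R,\star$ and those of $\Delta$, are called *stoppers*.

**Lemma 13 (Where Pieces End).**

1. A short piece can contain a stopper only as its last letter.
2. At a long move, each side starts inside the $W_H$ of a mega gadget or terminal, after the first $W_{H-1}$ in it. The moving side is in a mega gadget, and the piece contains its tag. If the two tags differ, the piece ends at the tag. In any case it ends no later than the letter $\mathsf L$ or $\mathsf R$ of this gadget.
3. Let $h\in[H]$. Suppose that an occurrence of $W_{h-1}$ is deleted and that a piece starts at its first letter. Then its first $\#_0$, its first $\#_1$, …, and its first $\#_{h-1}$ lie in $h$ distinct pieces.

*Proof.* (1) By Lemma 12, $u$ is a substring of $W_H$.

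(2) By Lemma 12, both sides begin with a suffix of $W_H$ that has at most $2r$ copies of $\#_{H-1}$. The $\#_H$ of a terminal belongs to the target and is never deleted. A piece cannot end with a heavy letter, so it includes the tag. If the tags differ, the tag is not in $u$. The letters $\mathsf L$ and $\mathsf R$ each occur on one side only, so they are never in $u$.

(3) For $i\in[h-1]$, the occurrence begins with $W_i$. The piece containing its first $\#_i$ starts within the occurrence. By Lemma 12, that piece has at most $2r$ copies of $\#_{i-1}$ before this $\#_i$. It therefore starts after the first $\#_{i-1}$. ∎

Number the mega gadgets on each side from the front, and give the terminals the numbers $2a+2$ and $2b+2$. A long move is made *at cell $(i,j)$* if the sides start in gadgets $i$ and $j$. By Lemma 13(2), each long move deletes exactly one $\#_H$. The $2N$ long moves thus trace a walk from $(1,1)$ to $(2a+2,2b+2)$ that increases one coordinate by one in each step.

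## 5 Cost of Phases

The *phase* of a mega gadget consists of its long move and all subsequent moves on the same side that precede that side's next long move, if any. For a cell and a vector $q\in[r]^H$, define
$$\mathsf{gain}=\begin{cases}C+\mathbf 1[\sigma\text{ is active under }q]&\text{if both tags equal }\sigma,\\0&\text{if the tags differ.}\end{cases}$$
We show that a phase costs $H+1+2C-\mathsf{gain}$ moves as long as the register does not change.

### 5.1 Upper Bounds

Fix $q$ and let $P_h=V_hU_h$. Using $W_h^{\,t}U_h=U_hP_h^{\,t}$ and $V_hW_h^{\,t}=P_h^{\,t}V_h$, we get
$$U_h=P_0^{\,r+1-q_1}\cdots P_{h-1}^{\,r+1-q_h},\qquad V_h=P_{h-1}^{\,r+q_h-1}\,V_{h-1}\,\lambda\,\#_h .\tag{1}$$
By induction, each $P_h$ ends with the light letter $\#_0$. Hence, for $t\in[r]$, the string $P_{h-1}^{\,t}$ is a legal piece whenever the other side begins with $V_H(q)$.

**Lemma 14 (Reading a Digit).** Suppose that one side begins with $V_H(q)$. From the front of the other side one can remove $U_h$ in $h$ moves, and $F(h,\Theta)$ in $C-\mathbf 1[q_h\in\Theta]$ moves.

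*Proof.* The first claim follows from (1). For the second, $\beta^{H+1}$ takes $H+1$ moves, so it suffices to remove
$$\mathsf{Test}(h,\theta)=U_{h-1}\cdot P_{h-1}^{\,r+\theta-1}V_{h-1}\lambda\beta\cdot\beta^{H-h}$$
in $H+1-\mathbf 1[\theta=q_h]$ moves. The two outer factors take $H-1$ moves together. For the middle factor there are three cases.

- If $\theta=q_h$, it is a single piece, by (1).
- If $\theta<q_h$, then $P_{h-1}^{\,r+\theta-1}V_{h-1}$ is a prefix of $P_{h-1}^{\,r+\theta}$, and hence of $V_h$. We remove it together with $\lambda$, and then remove $\beta$.
- If $\theta>q_h$, we remove $P_{h-1}^{\,\theta-q_h}$ and continue as in the first case. ∎

**Lemma 15 (Available Steps).** Suppose that both sides begin with $V_H(q)$.

1. If $q_h\ge2$, two moves lead to a state of the same form, at the same cell, with $q_h$ decreased by one.
2. A side that is not at its terminal can advance to the copy of $V_H(q)$ in its next gadget in $H+1+2C-\mathsf{gain}$ moves.

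*Proof.* (1) Let $q'$ be the new vector. By (1), $V_H(q)=P_{h-1}V_H(q')$, and $V_H(q')$ also begins with $P_{h-1}$. Remove $P_{h-1}$ from each side in turn.

(2) Say the left side moves. Let $\sigma$ be its tag, and let $e=\mathbf 1[\sigma\text{ is active under }q]$. By Lemma 14, $J(\sigma)$ takes $C-1+e$ moves and $J'(\sigma)$ takes $C-e$ moves.

If the tags differ, remove $V_H\sigma$, $J(\sigma)$, $\mathsf L$, $J'(\sigma)$ and $U_H$. This takes $1+(C-1+e)+1+(C-e)+H=H+1+2C$ moves. If the tags agree, then $V_H\sigma J(\sigma)\mathsf L$ is a single piece, which saves $C+e$ moves. ∎

### 5.2 Lower Bounds

We return to an arbitrary path.

**Lemma 16 (No Cheaper Test).** Suppose that an occurrence of $F(h,\Theta)$ is deleted by short pieces, one of which starts at its first letter. If all these pieces are removed at potential $q$, then there are at least $C-\mathbf 1[q_h\in\Theta]$ of them.

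*Proof.* Every $\beta$ ends a piece, by Lemma 13(1). So the $r$ factors $F_\theta$ are deleted separately, and a factor $\beta^{H+1}$ needs $H+1$ pieces.

Consider a factor $\mathsf{Test}(h,\theta)$. Lemma 13(3) gives $h$ pieces, the last of which contains the first $\#_{h-1}$. The copies of $\beta$ give $H-h+1$ pieces. These $H+1$ pieces are distinct, unless one piece $u\beta$ contains both the first $\#_{h-1}$ and the first $\beta$. In that case we still have $H$ distinct pieces.

Such a $u$ contains no $\#_h$, has exactly $r+\theta$ copies of $\#_{h-1}$, and ends with $\#_{h-1}\lambda$. By Lemma 12, it is a prefix of a suffix of $W_h$ that has $r+q_h$ copies of $\#_{h-1}$. Only the last of those copies is followed by $\lambda$. Hence $\theta=q_h$. ∎

A phase is *stable* if all its moves are made at the same potential. The gain of a phase is evaluated at the cell and the potential of its long move.

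**Lemma 17 (Cost of a Phase).** A stable phase has at least $H+1+2C-\mathsf{gain}$ moves. At most $2Hr$ phases are unstable.

*Proof.* Consider a stable phase of $E_{\mathsf L}(\sigma)$ at potential $q$, and define $e$ as above. The right side is symmetric. The long move contributes one piece.

By Lemma 13(1,2), a piece ends at $\mathsf L$ and the rest of the gadget is deleted by short pieces. So $J'(\sigma)$ contributes at least $C-e$ pieces, by Lemma 16.

The last letter of $J'(\sigma)$ is $\beta$, which ends a piece. The following $W_{H-1}$ is also deleted in this phase. For a mega gadget this follows from Lemma 13(2), and for a terminal it holds because $W_{H-1}$ is a prefix of $U_H(1,\dots,1)$. It contributes at least $H$ pieces, by Lemma 13(3). So far we have $H+1+C-e$ pieces, which is the claim when the tags agree.

If the tags differ, the long piece ends at $\sigma$. Then $J(\sigma)$ contributes at least $C-1+e$ further pieces, and $\mathsf L$ is a piece by itself. The total is at least $H+1+2C$.

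Finally, the potential changes at most $H(r-1)$ times, by Lemma 11. The phases of one side occupy disjoint time intervals, so each side has at most $H(r-1)$ unstable phases. ∎

## 6 Correctness

*Proof of Lemma 7.* Note that $M=2N(H+1+2C)-CN$. Call a cell $(i,j)$ *even* if $i+j$ is even. Every walk leaves exactly $N$ even cells, one for each sum $2,4,\dots,2a+2b+2$. In any other cell exactly one tag is $\star$, so the gain is $0$.

**Upper bound.** Fix a longest ordered common subsequence and an embedding of it in $S$ and $T$. We construct a path using Lemma 15, starting at cell $(1,1)$ with $q=(r,\dots,r)$.

From cell $(2i-1,2j-1)$, we skip an unused letter $S[i]$ or $T[j]$ by advancing the corresponding side twice. If $S[i]$ is matched to $T[j]$ and has a color, we first lower the digit of that color to the letter's value. This is possible because the subsequence is ordered. For every matched pair, we then walk through
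$$(2i,2j-1),\quad(2i,2j),\quad(2i+1,2j),\quad(2i+1,2j+1).$$
From $(2a+1,2b+1)$ we advance both sides to their terminals, and we lower all digits to $1$.

Every even cell that we leave has equal tags, and every matched letter is active when its cell is left. The total gain is therefore $CN+\mathsf{OLCS}(S,T)$. Lowering the digits takes $2H(r-1)$ moves in all. Hence $\mathsf{dist}\le M-\mathsf{OLCS}(S,T)+2Hr$.

**Lower bound.** Take any path, and let $G$ be the total gain of its $2N$ phases. We apply Lemma 17 to the stable phases. For an unstable phase, the count of the long piece and of the pieces of the following $W_{H-1}$ did not use stability, so the phase has at least $H+1$ moves. The path thus has length at least
$$2N(H+1+2C)-G-2Hr\cdot2C .$$
It remains to prove that $G\le CN+\mathsf{OLCS}(S,T)$.

Among the $N$ even cells left by the walk, call a cell *good* if its gain is $C+1$ and *bad* if its gain is $0$. With $n_{\rm good}$ and $n_{\rm bad}$ denoting their numbers,
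$$G=C(N-n_{\rm bad})+n_{\rm good}\le CN+n_{\rm good}-n_{\rm bad}.$$
A good cell has the form $(2i,2j)$ with $S[i]=T[j]$.

Suppose that two consecutive good cells share a coordinate, say $(2i,2j)$ and $(2i',2j)$ with $i<i'$. The walk then visits $(2i+2,2j)$. This cell is bad, since $S[i+1]\ne S[i]=T[j]$, and it lies strictly between the two good cells.

Now discard every good cell that shares a coordinate with the preceding good cell. Each discarded cell is charged to a different bad cell, so at least $n_{\rm good}-n_{\rm bad}$ good cells remain. They increase strictly in both coordinates, and so define a common subsequence of $S$ and $T$. The value of each of its letters of color $h$ equals $\mu_h$ at the corresponding long move. By Lemma 11, the subsequence is ordered. Hence $n_{\rm good}-n_{\rm bad}\le\mathsf{OLCS}(S,T)$. ∎

## A Reduction to Hairpin Deletion

*Proof of Lemma 8.* Assign distinct integers $p(\sigma)$ to the letters, with $K-g\le p(\sigma)<K$ for heavy letters and $K\le p(\sigma)<K+g$ for light letters. Let $\mathsf{code}(\sigma)=0^{p(\sigma)}1$, extended to strings by concatenation, and let $\langle X\rangle=0^K1\,\mathsf{code}(X)$. Define
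$$x=\langle A\rangle\cdot10\cdot\overleftarrow{\langle B\rangle},\qquad y=\langle Z_A\rangle\cdot10\cdot\overleftarrow{\langle Z_B\rangle}.$$
Every codeword has length $\Theta(K)$, which gives the claimed lengths.

The string $\langle A\rangle$ ends with $1$ and contains no $11$. The string $\overleftarrow{\langle B\rangle}$ begins with $0$ and contains no $00$. So $1100$ occurs in $x$ only at the junction, and it also occurs in $y$. Consequently, every string in a deletion sequence from $x$ to $y$ has the form $Q=\hat X\cdot10\cdot\overleftarrow{\hat Y}$. Here $\hat X$ and $\hat Y$ are suffixes of $\langle A\rangle$ and $\langle B\rangle$ that end with $\langle Z_A\rangle$ and $\langle Z_B\rangle$.

We have $\overleftarrow Q=\hat Y\cdot10\cdot\overleftarrow{\hat X}$, and we claim that $\mathrm{lcp}(Q,\overleftarrow Q)\le\min\{|\hat X|,|\hat Y|\}$. If the two lengths differ, a longer common prefix would put $11$ inside the longer of $\hat X,\hat Y$. If they are equal, it would give $\hat X=\hat Y$, although their last codewords differ. A deletion is therefore exactly the removal of $t\ge1$ symbols from the front of $\hat X$ or $\hat Y$, subject to $t+k\le\mathrm{lcp}(\hat X,\hat Y)$.

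**$\mathsf{HCD}_k(y,x)\le\mathsf{dist}$.** Consider a move from $(X,Y)$ to $(X',Y)$ with $X=u\sigma X'$. The last letter of $Y$ does not occur in $X$, so some letter $\sigma'$ follows $u$ in $Y$. Since
$$p(\sigma')\ge K-g\ge p(\sigma)-K+k\quad\text{and}\quad K\ge k,$$
both $\langle X\rangle$ and $\langle Y\rangle$ begin with $0^K1\,\mathsf{code}(u)\,0^{p(\sigma)-K+k}$. One deletion removes all but the last $k$ symbols of this prefix, and turns $\langle X\rangle$ into $\langle X'\rangle$. Moves on $Y$ are symmetric.

**$\mathsf{HCD}_k(y,x)\ge\mathsf{dist}$.** Fix a deletion sequence from $x$ to $y$. Let $z$ be the smaller of the numbers of leading zeros of $\hat X$ and $\hat Y$. Removing only zeros cannot increase $z$. If the removed prefix contains a $1$, then both strings have exactly $z$ leading zeros, and one of them is unchanged. So $z$ never increases. It equals $K$ at both ends of the sequence, and hence throughout.

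Call $(\hat X,\hat Y)$ *aligned* if both strings have exactly $K$ leading zeros. It then equals $(\langle X\rangle,\langle Y\rangle)$ for a state $(X,Y)$. The first and last pairs are aligned, so it suffices to show that consecutive aligned pairs differ by one move.

Suppose that a deletion is applied to $\langle X\rangle$ in an aligned pair. It must remove a $1$, since otherwise $z$ would drop. So it removes $0^K1\,\mathsf{code}(u)\,0^t$, where $X=u\sigma X'$ and $t\le p(\sigma)$. The removed string is also a prefix of $\langle Y\rangle$, so $u$ is a prefix of $Y$. Since $z$ remains $K$, we have $p(\sigma)-t\ge K$, and so $\sigma$ is light.

As long as $\hat X$ has more than $K$ leading zeros, the longest common prefix is $0^K$. Only zeros can then be deleted, and only from $\hat X$, because $z$ cannot drop. The next aligned pair is thus $(\langle X'\rangle,\langle Y\rangle)$, which corresponds to removing the piece $u\sigma$. ∎

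## B Reduction from Branching Programs

*Proof of Lemma 9.* Split the variables into two groups of size $\nu_1$ and a third group of size $\nu_2$. We denote assignments to them by $\mathbf a$, $\mathbf b$ and $\mathbf z$. Split the third group into blocks of at most $\log r$ variables, indexed by the colors $3,\dots,H$. For each block, fix a map from $[r]$ onto its assignments.

Replace every edge labeled by a literal of block $h$ with parallel copies, one for each $\theta\in[r]$ that satisfies the literal. We say that this copy *reads* $(h,\theta)$.

Choose two injective numberings $f_1,f_2$ of the nodes by elements of $[r]$. Both assign larger numbers to earlier layers, and they order each layer in opposite ways. To an edge $e$ from $v$ to $v'$ we assign a word $w_e$ of five new letters. The first four have the (color, value) pairs
$$(1,f_1(v)),\quad(2,f_2(v)),\quad(1,f_1(v')),\quad(2,f_2(v')).$$
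The fifth has the pair $(h,\theta)$ if $e$ reads $(h,\theta)$, and is free otherwise.

**Gadgets for one pair of assignments.** The *selector* of words $w_1,\dots,w_m$ over pairwise disjoint alphabets is the pair $(w_1\cdots w_m,\ w_m\cdots w_1)$. A common subsequence of this pair uses letters of at most one word. This remains true if words are omitted from either string. We use the following selectors, over pairwise disjoint alphabets.

- For $3\le h\le H$, the selector $\mathsf{Open}_h$ has one word for each $\theta\in[r]$. This word consists of $r+1-\theta$ copies of a new letter of color $h$ and value $\theta$.
- The selector $\mathsf{Close}_h$ is defined likewise, with $\theta$ copies.
- For $t\in[\ell]$, the selector $\mathsf{Layer}_t$ has the words $w_e$ of the edges entering layer $t$. We omit $w_e$ from the first string if $\mathbf a$ falsifies the label of $e$, and from the second string if $\mathbf b$ does.

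Concatenate all $\mathsf{Open}$ selectors, then $\mathsf{Layer}_1,\dots,\mathsf{Layer}_\ell$, then all $\mathsf{Close}$ selectors, componentwise. This gives a pair $(X_{\mathbf a},Y_{\mathbf b})$. Let $\kappa=5\ell+(H-2)(r+1)$.

*Claim.* We have $\mathsf{OLCS}(X_{\mathbf a},Y_{\mathbf b})\le\kappa$, with equality if and only if $\Pi$ accepts $(\mathbf a,\mathbf b,\mathbf z)$ for some $\mathbf z$.

*Proof of the claim.* A common subsequence splits into common subsequences of the selectors. Suppose that it is ordered. Each layer contributes at most $5$. If only one of $\mathsf{Open}_h$ and $\mathsf{Close}_h$ is used, they contribute at most $r$. If both are used, with values $\theta\ge\theta'$, they contribute at most $r+1-\theta+\theta'\le r+1$. This proves the inequality.

If equality holds, then $\theta=\theta'$ for each $h\ge3$. All letters of color $h$ therefore have the same value, and these values define $\mathbf z$. Moreover, each layer $t$ contributes a full word $w_{e_t}$, and the label of $e_t$ is true under $(\mathbf a,\mathbf b,\mathbf z)$.

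Let $v$ be the head of $e_t$ and $v'$ the tail of $e_{t+1}$. They lie in the same layer, and orderedness gives $f_1(v)\ge f_1(v')$ and $f_2(v)\ge f_2(v')$. Hence $v=v'$, and the edges form an accepting path.

Conversely, given an accepting path, choose a value encoding $\mathbf z$ in each block. The corresponding words form an ordered common subsequence of length $\kappa$. ◁

Let $\circ$ be a new free letter, and put $X'_{\mathbf a}=X_{\mathbf a}\circ^{\kappa-1}$ and $Y'_{\mathbf b}=\circ^{\kappa-1}Y_{\mathbf b}$. Then $\mathsf{OLCS}(X'_{\mathbf a},Y'_{\mathbf b})$ is $\kappa$ if some $\mathbf z$ is accepted, and $\kappa-1$ otherwise. The length $\kappa-1$ is always attainable with free letters alone.

**Combining all pairs.** Let $m=2^{\nu_1}$. Enumerate these strings as $X'_1,\dots,X'_m$ and $Y'_1,\dots,Y'_m$, and set $Y'_{m+j}=Y'_j$. Let $\omega=\max_i|X'_i|$ and let $\diamond$ be a new free letter. Define
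$$S=\diamond^{m\omega}\Big(\bigodot_{i=1}^mX'_i\diamond^\omega\Big)\diamond^{m\omega},\qquad T=\bigodot_{j=1}^{2m}Y'_j\diamond^\omega,\qquad\tau=2m\omega+m(\kappa-1)+1 .$$
The alphabet size and the gadget lengths are $O(Hr^2)$, which gives the claimed bounds.

Suppose that $\Pi$ is satisfiable. Choose a shift $0\le j_0<m$ such that some pair $(X'_i,Y'_{i+j_0})$ has $\mathsf{OLCS}$ equal to $\kappa$. Align every $X'_i$ with $Y'_{i+j_0}$. Take $\kappa$ letters from that one pair and $\kappa-1$ free letters from each other pair. All copies of $\diamond$ in $T$ can be matched too, using the two ends of $S$ for those outside the aligned range. The result is ordered and has length $\tau$.

Suppose that $\Pi$ is unsatisfiable, and fix an embedding of an ordered common subsequence. If $X'_i$ is matched into at most one $Y'_j$, it contributes at most $\kappa-1$. Otherwise it contributes at most $\omega$, but a whole block $\diamond^\omega$ of $T$ lies between two of the positions matched to it. That block is unmatched, and distinct indices $i$ give distinct blocks. Since $T$ has $2m\omega$ copies of $\diamond$, the total length is at most $2m\omega+m(\kappa-1)<\tau$. ∎
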